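\documentclass[10pt,reqno]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\dv}{div}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}
\title[Non-uniqueness for the compressible Oldroyd-type model]{Non-uniqueness for the hyper-viscous compressible 3D Oldroyd-type model: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
H.~Li, Qu, Zeng and M.~Zhang proved that weak solutions of the three-dimensional compressible Oldroyd-type model with viscosity $(-\Delta)^\alpha$, $1\le\alpha<3/2$, are not unique in a range of supercritical spaces $L^\gamma_tW^{s,p}_x$. We give a short, elementary proof of their main theorem. In Els\"asser variables the quadratic flux is a product, so every stress can be cancelled by pairs of shear waves along the coordinate axes. Two explicit potentials then give the new stress by a pointwise formula. The iteration needs no geometric lemma, inverse divergence, Calder\'on--Zygmund theory or commutator estimate. As in the original proof, the space-time Sobolev exponent of the solutions depends on the distance of $(s,p,\gamma)$ from the boundary of the range.

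\medskip
\noindent Keywords. Compressible Oldroyd-type model; Non-uniqueness; Convex integration; Els\"asser variables.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{Background}
Let $\T^3=\R^3/2\pi\mathbb Z^3$, $T>0$ and $\alpha\in[1,\frac32)$. On $[0,T]\times\T^3$ consider
\begin{equation}\label{sys}
\left\{
\begin{aligned}
&\partial_t\rho+\dv m=0,\\
&\partial_tm+\mathcal L(m/\rho)+\nabla P(\rho)+\dv\big(\rho^{-1}(m\otimes m-\cN\cN^{\rm T})\big)=0,\\
&\partial_t\cN^n+\dv\big(\rho^{-1}(\cN^n\otimes m-m\otimes\cN^n)\big)=0,\qquad \dv\cN^n=0,\qquad n=1,2,3,
\end{aligned}
\right.
\end{equation}
where
\[
\mathcal L=\nu^s(-\Delta)^\alpha-(\nu^b+\tfrac13\nu^s)\nabla\dv .
\]
This is the conservative form of a viscoelastic model of Oldroyd type. The unknowns are the density $\rho$, the momentum $m$, and the matrix $\cN$ with columns $\cN^n$, which is $\rho$ times the deformation gradient. We assume only that $P\in C^1(0,\infty)$ and that $\nu^s,\nu^b$ are constants.

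Convex integration was brought to fluid equations by De Lellis--Sz\'ekelyhidi \cite{DS}. Buckmaster--Vicol \cite{BV} reached the Navier--Stokes equations by concentrating the perturbations in space. Cheskidov--Luo \cite{CL} also concentrated them in time, and obtained non-uniqueness up to the Ladyzhenskaya--Prodi--Serrin endpoint $L^2_tL^\infty_x$. Y.~Li--Qu--Zeng--D.~Zhang \cite{LQZZ24} extended this to hyper-dissipation. Among coupled systems, ideal MHD was treated by Beekie--Buckmaster--Vicol \cite{BBV} and hypo-viscous elastodynamics by Chen--Liu \cite{ChL}.

In a compressible fluid the pressure cannot absorb gradient errors. For $\alpha<1$ this was overcome in \cite{LQZZ22} for the Navier--Stokes equations and in \cite{LQ} for MHD. H.~Li--Qu--Zeng--M.~Zhang \cite{Source} handled \eqref{sys} for $1\le\alpha<\frac32$, using the fact that $m\otimes m$ and $\cN\cN^{\rm T}$ enter with opposite signs. More recently Huang--Zhou \cite{HZ} treated the compressible Navier--Stokes equations with $\alpha=1$. Our aim is a simpler proof of the main theorem of \cite{Source}.

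\subsection{Main results}
Write $U=(m,\cN^1,\cN^2,\cN^3)$ and number its components from $0$ to $3$. Let $\M$ be the space of quadruples $R=(R^0,R^1,R^2,R^3)$ of $3\times3$ matrices with $R^0$ symmetric and $R^1,R^2,R^3$ skew-symmetric. The quadratic flux is
\[
Q(U)=\Big(m\otimes m-\sum_{n=1}^3\cN^n\otimes\cN^n,\ \big(\cN^n\otimes m-m\otimes\cN^n\big)_{n=1,2,3}\Big)\in\M .
\]

\begin{defn}\label{def}
A pair $(\rho,U)\in L^\infty_{t,x}\times L^2_{t,x}$ with $\inf\rho>0$ is a \emph{weak solution} of \eqref{sys} with datum $(\rho_{\rm in},U_{\rm in})$ if $\dv\cN^n=0$ for $n=1,2,3$ and
\begin{gather*}
\int\rho_{\rm in}\psi(0)+\iint\big(\rho\,\partial_t\psi+m\cdot\nabla\psi\big)=0,\\
\int U_{\rm in}\cdot\varphi(0)+\iint\big(U\cdot\partial_t\varphi+\rho^{-1}Q(U):\nabla\varphi+P(\rho)\dv\varphi^0-\rho^{-1}m\cdot\mathcal L\varphi^0\big)=0
\end{gather*}
for all scalar $\psi$ and $(\R^3)^4$-valued $\varphi$ in $C_c^\infty([0,T)\times\T^3)$.
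\end{defn}

For $\eta>0$ set
\[
s_*(p,\gamma)=\frac{2\alpha}{\gamma}+\frac{2\alpha-2}{p}+1-2\alpha,\qquad
\mathcal A_\eta=\big\{(s,p,\gamma):\ p,\gamma\in[1,\infty],\ 0\le s\le s_*(p,\gamma)-\eta\big\}.
\]

\begin{thm}\label{main}
Let $0<\eta\le\frac32-\alpha$ and $\beta'=10^{-7}\eta^2$. Let $(\widetilde\rho,\widetilde m)$ be a smooth solution of $\partial_t\widetilde\rho+\dv\widetilde m=0$ on $[0,T]\times\T^3$ with $\widetilde\rho>0$, and let $\widetilde\cN\in L^1_tL^2_x$ have divergence-free columns. Suppose that $\fint\widetilde m\dd x$ and $\overline\cN=\fint\widetilde\cN\dd x$ do not depend on $t$. Then for every $\varepsilon_*>0$ there is $(\rho,m,\cN)$ with the following properties.
\begin{enumerate}
\item[(i)] It is a weak solution of \eqref{sys} with a smooth datum. If $\widetilde\cN$ is smooth, this datum is $(\widetilde\rho,\widetilde m,\widetilde\cN)(0)$.
\item[(ii)] $\rho\in C_tC^3_x$, and $m,\cN\in H^{\beta'}_{t,x}\cap L^\gamma_tW^{s,p}_x\cap C_tH^{-3/2}_x$ for all $(s,p,\gamma)\in\mathcal A_\eta$.
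\item[(iii)] $\int\rho(t)\dd x=\int\widetilde\rho(t)\dd x$ for all $t\in[0,T]$.
\item[(iv)] $\|\rho-\widetilde\rho\|_{C_tC^3_x}+\|m-\widetilde m\|_{L^1_tL^2_x}+\|\cN-\widetilde\cN\|_{L^1_tL^2_x}\le\varepsilon_*$.
\item[(v)] If $(\nabla\widetilde\rho,\widetilde m,\widetilde\cN-\overline\cN)$ vanishes for $t<\widetilde T$, where $\widetilde T>0$, then $(\nabla\rho,m,\cN-\overline\cN)$ vanishes for $t\le\widetilde T-\varepsilon_*$.
\end{enumerate}
\end{thm}

\begin{thm}\label{cor}
Every smooth datum with positive density and divergence-free $\cN^1,\cN^2,\cN^3$ is the datum of infinitely many weak solutions of \eqref{sys} with the regularity in Theorem \ref{main}(ii).
\end{thm}

\noindent\textbf{Comments on main results.}

(i) \textbf{Relation to \cite{Source}.} Theorem 1.2 there concerns triples with $0\le s<\min\{\frac32,s_*(p,\gamma)\}$ and finite $p,\gamma$. Each such triple lies in $\mathcal A_\eta$ for
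\begin{equation}\label{gap}
\eta=\min\{\tfrac32-\alpha,\ s_*(p,\gamma)-s\},
\end{equation}
so Theorem \ref{main} gives all five of its conclusions. Theorem \ref{cor} extends \cite[Theorem 1.3]{Source} from the rest state to all smooth data. We do not discuss the two singular limits studied in that paper.

(ii) \textbf{The hypothesis on the means.} It is not stated in \cite{Source}, but it is used there to define the first stress. It is also necessary. Weak solutions conserve $\int m$ and $\int\cN$, so without it conclusion (iv) fails for small $\varepsilon_*$. Conclusion (iv) likewise forces $\widetilde\cN\in L^1_tL^2_x$.

(iii) \textbf{The exponent $\beta'$.} The statement in \cite{Source} introduces $\beta'$ before $(s,p,\gamma)$, but the proof chooses it afterwards. Formulas (2.2), (2.3) and (5.11) there require $\beta'<10^{-13}\eta^2$, with $\eta$ as in \eqref{gap}. Theorem \ref{main} therefore covers every $\beta'$ which that proof yields. A single $\beta'>0$ valid up to the boundary $s=s_*(p,\gamma)$, which a literal reading would ask for, is obtained neither there nor here.

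\medskip
\noindent\textbf{Method of proof.} The proof is self-contained. Three changes account for its brevity.

First, $Q$ is bilinear in the Els\"asser variables $m\pm\cN^n$. To cancel a scalar coefficient of the stress, it suffices to write it as a product of two numbers. This replaces the two geometric lemmas and the two successive families of amplitudes in \cite{Source}.

Second, the amplitudes are mollified square roots of time integrals of the stress. They do not depend on time, and their derivatives are bounded by a constant. The solution itself is never mollified. Hence there are no commutators, no cutoffs in the amplitudes, and no time derivatives of the stress to estimate.

Third, each perturbation is the divergence of an explicit $\M$-valued potential, and the oscillating part of the flux agrees to leading order with an explicit Airy stress. No divergence has to be inverted during the iteration, and the errors are estimated directly in $L^1$.

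The remaining ideas come from earlier work. The concentrated shears are from \cite{BBV}, the temporal concentration and corrector from \cite{CL}, and the density corrector and disjoint time supports from \cite{LQZZ22}. The scales are essentially those of \cite{LQZZ24,Source}. Replacing the error by its averages over short time intervals follows Bru\`e--Colombo--Kumar \cite{BCK}. Factoring the error into signed roots is the device of Modena--Sz\'ekelyhidi \cite{MS} for the transport equation. Els\"asser variables appear in convex integration for MHD in \cite{FL,GS}, and Dai \cite{Dai} decomposes symmetric and skew stresses simultaneously by means of a geometric lemma.

\medskip
\noindent\textbf{Organization.} Section \ref{s2} states the iteration step. Section \ref{s3} builds the perturbations and Section \ref{s4} estimates the new stress. Section \ref{s5} proves the theorems.

\medskip
\noindent\textbf{Notations.} We use $(y\otimes z)_{ij}=y_iz_j$, $(\nabla v)_{ij}=\partial_jv_i$ and $(\dv A)_i=\sum_j\partial_jA_{ij}$. Operators act on quadruples componentwise, and a symmetric matrix $A$ is identified with $(A,0,0,0)\in\M$. Constants in $\lesssim$ may depend on $\alpha,\eta,T,P,\nu^s,\nu^b,\widetilde\rho$ and on the exponents of the norm being estimated. They never depend on the parameter $\Lambda$ below or on the step of the iteration. Fractional norms are estimated by the standard inequalities
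\[
\|f\|_{W^{s,p}}\lesssim\|f\|_{L^p}^{1-s/2}\|f\|_{W^{2,p}}^{s/2}\quad(0\le s\le2),\qquad
\|f\|_{H^\beta}\lesssim\|f\|_{L^2}^{1-\beta}\|f\|_{H^1}^\beta\quad(0\le\beta\le1).
\]
Note that $s<2$ on $\mathcal A_\eta$.

\section{Main iteration and mollification}\label{s2}

\subsection{Main iteration}
Put $\mathcal Dv=\nabla v+(\nabla v)^{\rm T}-(\dv v)\Id$, so that $\dv\mathcal Dv=\Delta v$. The viscous stress
\[
\cV u=-\nu^s(-\Delta)^{\alpha-1}\mathcal Du-(\nu^b+\tfrac13\nu^s)(\dv u)\Id
\]
is symmetric and satisfies $\dv\cV u=\mathcal Lu$. For all $\lambda\ge1$ and $1\le p\le\infty$,
\begin{equation}\label{visc}
\|\cV u\|_{L^p}\lesssim\lambda^{2\alpha-2}\|\nabla u\|_{L^p}+\lambda^{2\alpha-3}\|\nabla^2u\|_{L^p}.
\end{equation}
This is clear for $\alpha=1$. Otherwise $\theta=\alpha-1$ lies in $(0,\frac12)$, and
\[
(-\Delta)^\theta f(x)=c_\theta\int_{\R^3}\frac{f(x)-f(x+y)}{|y|^{3+2\theta}}\dd y .
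\]
Bound the $L^p_x$ norm of the numerator by $|y|\|\nabla f\|_{L^p}$ for $|y|\le\lambda^{-1}$, and by $2\|f\|_{L^p}$ otherwise. This gives \eqref{visc}.

The total flux is
\[
\cF(\rho,U)=\rho^{-1}Q(U)+P(\rho)\Id+\cV(m/\rho)\in\M .
\]
A \emph{relaxed solution} is a triple with $(\rho,U)\in C^1_tC^3_x$, $\rho>0$, and $\M$-valued $R\in C_tC^1_x$, such that
\begin{equation}\label{relax}
\partial_t\rho+\dv m=0,\qquad \partial_tU+\dv\cF(\rho,U)=\dv R,\qquad\dv\cN^n=0\quad(n=1,2,3).
\end{equation}

\begin{thm}[Main iteration]\label{iter}
Let $\eta$ and $\widetilde\rho$ be as in Theorem \ref{main}, and let $b=\lceil1148/\eta\rceil$. The following holds for all sufficiently large integers $\Lambda$. For every relaxed solution $(\rho,U,R)$ with
\begin{equation}\label{hyp}
\|\rho-\widetilde\rho\|_{C_tC^3_x}\le\tfrac12\min\widetilde\rho,\qquad\|U\|_{C_tC^3_x}+\|R\|_{C_tC^1_x}\le\Lambda,
\end{equation}
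there is a relaxed solution $(\hat\rho,\hat U,\hat R)$ with $(\hat\rho,\hat U)(0)=(\rho,U)(0)$ and
\begin{align}
&\|\hat U\|_{C_tC^3_x}+\|\hat R\|_{C_tC^1_x}+\|\partial_t(\hat U-U)\|_{C_{t,x}}\le\Lambda^b,\label{I1}\\
&\|\hat R\|_{L^1_{t,x}}\lesssim\Lambda^{-1},\label{I2}\\
&\|\hat U-U\|_{L^2_{t,x}}^2\lesssim\|R\|_{L^1_{t,x}}+\Lambda^{-1},\label{I3}\\
&\|\hat\rho-\rho\|_{C_tC^3_x}+\|\hat U-U\|_{C_tH^{-3/2}_x}+\|\hat U-U\|_{L^\gamma_tW^{s,p}_x}\lesssim\Lambda^{-1}\qquad\text{for }(s,p,\gamma)\in\mathcal A_\eta.\label{I4}
\end{align}
If $R=0$ on $[0,t_*]$, then $(\hat\rho,\hat U,\hat R)=(\rho,U,0)$ on $[0,t_*-\Lambda^{-1}]$.
\end{thm}

In Sections \ref{s3} and \ref{s4} we fix a relaxed solution satisfying \eqref{hyp}. In particular $\rho$ and $\rho^{-1}$ are bounded in $C_tC^3_x$ by a constant.

\subsection{Mollification}
We write $f_\ell$ for the convolution of $f$, in $x$ only, with a standard nonnegative mollifier at scale $\ell=\Lambda^{-4}$. Then
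\begin{equation}\label{moll}
\|f_\ell\|_{C^5}\lesssim\Lambda^{20}\|f\|_{C^0},\qquad\|f-f_\ell\|_{C^0}\lesssim\Lambda^{-2}\|f\|_{C^{1/2}},\qquad\|f-f_\ell\|_{C^0}\lesssim\Lambda^{-4}\|f\|_{C^1}.
\end{equation}

\section{Perturbations}\label{s3}

The parameters are
\[
\sigma=\Lambda^{41},\qquad\lambda=\sigma^{4/\eta},\qquad\kappa=\lfloor\lambda^{3-2\alpha}\sigma^{-4}\rfloor,\qquad\mu=\lambda/\kappa .
\]
We shall use $\sigma$ time cells, and shears of width about $\lambda^{-1}$ repeated with period $2\pi/\kappa$. Since $2\eta\le3-2\alpha\le1$, we have $\lambda\ge\lambda^{3-2\alpha}\ge\sigma^8$. Hence
\begin{equation}\label{par}
\sigma^4\le\kappa\le\lambda,\qquad\lambda^{2\alpha-2}\sigma^4\le\mu\le2\lambda^{2\alpha-2}\sigma^4,\qquad\mu\le\lambda .
\end{equation}

\subsection{Spatial building blocks}
Fix $n\in\{1,2,3\}$. For $y,z\in\R^3$, let $Z_n(y,z)\in(\R^3)^4$ have $0$-th component $y+z$, $n$-th component $y-z$, and other components zero. For a matrix $A$, let $J_nA\in\M$ have $0$-th component $A+A^{\rm T}$, $n$-th component $A-A^{\rm T}$, and other components zero. Expanding the products gives
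\begin{equation}\label{els}
Q(Z_n(y,z))=2J_n(y\otimes z),\qquad\dv J_nA=Z_n(\dv A,\dv A^{\rm T}).
\end{equation}
Every $R\in\M$ equals $\frac12\sum_nJ_n(\frac13R^0+R^n)$. That is,
\begin{equation}\label{dec}
R=\sum_{i,j,n=1}^3r_{ijn}(R)E_{ijn},\qquad E_{ijn}=2J_n(e_i\otimes e_j),\qquad r_{ijn}(R)=\tfrac14\big(\tfrac13R^0+R^n\big)_{ij}.
\end{equation}

Next choose $\Phi_0\in C_c^\infty(0,2\pi)$ with $\int(\Phi_0'')^2=2\pi$. Let $\Phi$ be the $2\pi/\kappa$-periodic function equal to $\mu^{1/2}\lambda^{-2}\Phi_0(\lambda\,\cdot)$ on $[0,2\pi/\kappa]$, and put $\phi=\Phi''$. Then $\phi^2$ has mean $1$. Let $\Theta$ be the periodic solution of $\Theta''=\phi^2-1$ with mean zero. For $d\ge0$ and $1\le p\le\infty$,
\begin{equation}\label{prof}
\|\Phi^{(d)}\|_{L^p(0,2\pi)}\lesssim\lambda^{d-2}\mu^{\frac12-\frac1p},\qquad\|\Theta\|_{C^1}\lesssim\kappa^{-1},\qquad\|\Theta\|_{C^3}\lesssim\lambda\mu .
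\end{equation}
The first and third bounds follow by scaling. The second holds because $\Theta$ and $\Theta'$ vanish somewhere in each period, while the integral of $|\phi^2-1|$ over a period is at most $4\pi/\kappa$.

Given $(i,j,n)$, choose $k\in\{1,2,3\}\setminus\{i,j\}$ and regard $\Phi,\phi,\Theta$ as functions of $x_k$. Introduce the vector-valued operators
\[
D_i=e_i\partial_k-e_k\partial_i,\qquad D_j=e_j\partial_k-e_k\partial_j .
\]
The fields $D_if$ and $D_jf$ are divergence-free for every scalar $f$. For smooth functions $a^+,a^-,c$ on $\T^3$ define
\begin{equation}\label{blocks}
\begin{aligned}
\Psi&=J_n\big(D_i(a^+\Phi)\otimes e_k+e_k\otimes D_j(a^-\Phi)\big),&V&=\dv\Psi,\\
B&=2J_n\big((D_i\otimes D_j)(c\,\Theta)\big),&V^{(p)}&=\phi\,Z_n(a^+e_i,a^-e_j).
\end{aligned}
\end{equation}
Here $V$ is the wave, $V^{(p)}$ is its principal part, and $B$ is a stress of Airy type.

\begin{lem}\label{wave}
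All components of $V$ are divergence-free, $\dv B=0$, and $Q(V^{(p)})=a^+a^-\phi^2E_{ijn}$. If $a^\pm$ and $c$ have $C^5$ norms $\lesssim1$, then for $1\le p\le\infty$,
\begin{gather}
\|\Psi\|_{W^{d,p}}\lesssim\lambda^{d-1}\mu^{\frac12-\frac1p}\quad(d=0,\dots,4),\qquad\|V\|_{H^{-3/2}}\lesssim\lambda^{-3/2},\label{w1}\\
\|V-V^{(p)}\|_{L^2}\lesssim\lambda^{-1},\qquad\|V^{(p)}\|_{L^2}^2\lesssim\|a^+\|_{L^2}^2+\|a^-\|_{L^2}^2+\kappa^{-1},\label{w2}\\
\|B-c(\phi^2-1)E_{ijn}\|_{C^0}\lesssim\kappa^{-1},\qquad\|B\|_{C^1}\lesssim\lambda\mu .\label{w3}
\end{gather}
\end{lem}

\begin{proof}
If $\dv v=0$, then $\dv(v\otimes e_k)=\partial_kv$ and $\dv(e_k\otimes v)=0$. So \eqref{els} gives
\begin{equation}\label{V}
V=Z_n\big(\partial_kD_i(a^+\Phi),\ \partial_kD_j(a^-\Phi)\big),
\end{equation}
whose components are divergence-free. All rows and columns of $(D_i\otimes D_j)f$ are divergence-free, so $\dv B=0$. The formula for $Q(V^{(p)})$ is \eqref{els}.

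The bounds on $\Psi$ and $\|B\|_{C^1}$ follow from \eqref{prof} and the Leibniz rule. By \eqref{V} and interpolation,
\[
\|V\|_{H^{-3/2}}\lesssim\sum_\pm\|a^\pm\Phi\|_{H^{1/2}}\lesssim\lambda^{-3/2}.
\]
Since $k\notin\{i,j\}$, the terms of $V$ and $B$ in which both derivatives fall on the profile are exactly $V^{(p)}$ and $c\,\Theta''E_{ijn}$. All other terms contain at most one derivative of $\Phi$ or $\Theta$. This proves the first bounds in \eqref{w2} and \eqref{w3}. Finally, for $a=a^\pm$,
\[
\int a^2\phi^2\dd x=\int a^2\dd x-\int\partial_k(a^2)\,\Theta'\dd x,
\]
and the last integral is $O(\kappa^{-1})$.
\end{proof}

\subsection{Temporal building blocks}
Divide $[0,T]$ into $\sigma$ cells $I$ of equal length, with left endpoints $t_I$. We use the $27\sigma$ labels $\xi=(i,j,n,I)$ and write $E_\xi=E_{ijn}$. For large $\Lambda$ we have $27\lambda^{-2\alpha}\le T/\sigma$. So we can choose pairwise disjoint intervals $(t_\xi,t_\xi+\lambda^{-2\alpha})$, each contained in the cell of its label. Fix $G\in C_c^\infty(0,1)$ with $\int G^2=1$, and set
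\[
g_\xi(t)=\lambda^\alpha G\big(\lambda^{2\alpha}(t-t_\xi)\big).
\]
These pulses have disjoint supports, and for $1\le\gamma\le\infty$,
\begin{equation}\label{g}
\int g_\xi^2\dd t=1,\qquad\|g_\xi\|_{L^\gamma}\lesssim\lambda^{\alpha-\frac{2\alpha}\gamma},\qquad\|\dot g_\xi\|_{L^\gamma}\lesssim\lambda^{3\alpha-\frac{2\alpha}\gamma}.
\end{equation}

\subsection{Amplitudes}
For $\xi=(i,j,n,I)$ define the following functions of $x$ alone:
\begin{gather*}
r_\xi=\int_Ir_{ijn}(R(t))\dd t,\qquad h_\xi=-\rho(t_I)\,r_\xi,\\
a^+_\xi=\big(|h_\xi|^{1/2}\big)_\ell,\qquad a^-_\xi=\big(\operatorname{sgn}(h_\xi)|h_\xi|^{1/2}\big)_\ell,\qquad c_\xi=(r_\xi)_\ell .
\end{gather*}

\begin{lem}\label{amp}
The $C^5$ norms of $a^\pm_\xi$ and $c_\xi$ are $\lesssim1$, and
\begin{equation}\label{a}
\|a^\pm_\xi\|_{L^2}^2\lesssim\|R\|_{L^1(I\times\T^3)},\qquad\big|c_\xi+\rho^{-1}a^+_\xi a^-_\xi\big|\lesssim\Lambda^{-1}\sigma^{-1}\quad\text{on }I\times\T^3 .
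\end{equation}
\end{lem}

\begin{proof}
By \eqref{hyp}, $\|r_\xi\|_{C^1}+\|h_\xi\|_{C^1}\lesssim\Lambda/\sigma=\Lambda^{-40}$. The functions $|h|^{1/2}$ and $\operatorname{sgn}(h)|h|^{1/2}$ are $\frac12$-H\"older in $h$. So both roots of $h_\xi$ have $C^{1/2}$ norm $\lesssim\Lambda^{-20}$, and \eqref{moll} gives the $C^5$ bounds. Mollification does not increase $L^2$ norms, so $\|a_\xi^\pm\|_{L^2}^2\le\|h_\xi\|_{L^1}$. This gives the first bound in \eqref{a}.

The product of the two roots is $h_\xi$, and mollification changes each by $O(\Lambda^{-22})$. Hence $|a^+_\xi a^-_\xi-h_\xi|\lesssim\Lambda^{-42}$. Also $|c_\xi-r_\xi|\lesssim\Lambda^{-44}$. Since $\partial_t\rho=-\dv m$, we have $|\rho(t)-\rho(t_I)|\lesssim\Lambda^{-40}$ for $t\in I$. Therefore
\[
\rho(t)c_\xi+a^+_\xi a^-_\xi=\rho(t)(c_\xi-r_\xi)+\big(\rho(t)-\rho(t_I)\big)r_\xi+\big(a^+_\xi a^-_\xi-h_\xi\big)=O(\Lambda^{-42}),
\]
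and $\Lambda^{-42}=\Lambda^{-1}\sigma^{-1}$.
\end{proof}

\subsection{Momentum, elastic and density perturbations}
Let $\Psi_\xi,V_\xi,B_\xi,V^{(p)}_\xi$ be given by \eqref{blocks} with the amplitudes $a^\pm_\xi,c_\xi$. The main perturbation and its principal part are
\[
W=\sum_\xi g_\xi V_\xi,\qquad W^{(p)}=\sum_\xi g_\xi V^{(p)}_\xi .
\]
The temporal corrector is
\[
W^{(o)}=\dv S,\qquad S(t)=\int_0^t\Big(\sum_\xi g_\xi^2c_\xi E_\xi-R_\ell\Big)\dd t'\in\M .
\]
Let $w$ and $w^{(o)}$ be the $0$-th components of $W$ and $W^{(o)}$. We set
\[
\hat U=U+W+W^{(o)},\qquad\hat\rho=\rho+\zeta,\qquad\zeta(t)=-\int_0^t\dv w^{(o)}\dd t'.
\]
All components of $W$ are divergence-free. So are the last three components of $W^{(o)}$, because $\dv\dv A=0$ for skew-symmetric $A$. Hence $(\hat\rho,\hat U)\in C^1_tC^3_x$ satisfies the first and last equations of \eqref{relax}. It equals $(\rho,U)$ at $t=0$.

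\subsection{Estimates of perturbations}
By \eqref{dec} and $\int g_\xi^2=1$, the integrand defining $S$ has integral zero over each cell. Thus for $t\in I$,
\[
S(t)=\Big(\int_{t_I}^t\Big(\sum_\xi g_\xi^2r_\xi E_\xi-R\Big)\dd t'\Big)_\ell .
\]
The function being mollified is $O(\Lambda^{-40})$. So $\|S\|_{C_tC^5_x}\lesssim\Lambda^{-20}$ by \eqref{moll}, and
\begin{equation}\label{slow}
\|W^{(o)}\|_{C_tC^4_x}+\|\zeta\|_{C_tC^3_x}\lesssim\Lambda^{-20}.
\end{equation}
For large $\Lambda$ it follows that $\hat\rho\ge\frac14\min\widetilde\rho$, and that $\hat\rho$ and $\hat\rho^{-1}$ are bounded in $C_tC^3_x$ by a constant.

Now sum over the $27\sigma$ labels, using \eqref{w1}, \eqref{g} and \eqref{par}. For $0\le s\le2$ and $p,\gamma\in[1,\infty]$ we get
\begin{equation}\label{fast}
\|W\|_{L^\gamma_tW^{s,p}_x}\lesssim\sigma\,\lambda^{\alpha-\frac{2\alpha}\gamma}\,\lambda^s\mu^{\frac12-\frac1p}\lesssim\sigma^{3-\frac4p}\lambda^{s-s_*(p,\gamma)}.
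\end{equation}
On $\mathcal A_\eta$ this is at most $\sigma^3\lambda^{-\eta}=\sigma^{-1}$. Since the pulses have disjoint supports, we also have
\[
\|W\|_{C_tH^{-3/2}_x}\lesssim\lambda^{\alpha-3/2}\le\lambda^{-\eta}=\sigma^{-4}.
\]
Together with \eqref{slow}, these bounds prove \eqref{I4}.

Next let $Y=\hat U-U-W^{(p)}=(W-W^{(p)})+W^{(o)}$. By \eqref{w2}, \eqref{g}, \eqref{a} and \eqref{slow},
\begin{equation}\label{L2}
\begin{gathered}
\|Y\|_{L^2_{t,x}}\lesssim\sigma\lambda^{-1}+\Lambda^{-20}\lesssim\Lambda^{-20},\qquad\|W^{(p)}\|_{L^1_{t,x}}\lesssim\sigma\lambda^{-\alpha}\le\sigma^{-1},\\
\|W^{(p)}\|_{L^2_{t,x}}^2=\sum_\xi\|V^{(p)}_\xi\|_{L^2}^2\lesssim\|R\|_{L^1_{t,x}}+\sigma\kappa^{-1}.
\end{gathered}
\end{equation}
This proves \eqref{I3}, because $\kappa\ge\sigma^4$. With \eqref{hyp} it also gives $\|\hat U\|_{L^2_{t,x}}\lesssim\Lambda$.

\section{The new stress}\label{s4}

\subsection{Decomposition}
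By construction,
\begin{equation}\label{dt}
\partial_t(\hat U-U)=\dv\Big(\sum_\xi\dot g_\xi\Psi_\xi+\sum_\xi g_\xi^2c_\xi E_\xi-R_\ell\Big).
\end{equation}
Since $\dv B_\xi=0$, the triple $(\hat\rho,\hat U,\hat R)$ solves \eqref{relax} with the $\M$-valued stress
\begin{equation}\label{newR}
\hat R=R-R_\ell+\sum_\xi\dot g_\xi\Psi_\xi+\sum_\xi g_\xi^2(c_\xi E_\xi+B_\xi)+\cF(\hat\rho,\hat U)-\cF(\rho,U)\in C_tC^1_x .
\end{equation}
We write $\hat R=R_{\rm lin}+R_{\rm osc}+R_{\rm cor}+R_{\rm pre}+R_{\rm mol}$, where
\begin{align*}
R_{\rm lin}&=\sum_\xi\dot g_\xi\Psi_\xi+\cV(\hat m/\hat\rho-m/\rho),\\
R_{\rm osc}&=\sum_\xi g_\xi^2(c_\xi E_\xi+B_\xi)+\rho^{-1}Q(W^{(p)}),\\
R_{\rm cor}&=\hat\rho^{-1}Q(\hat U)-\rho^{-1}Q(U)-\rho^{-1}Q(W^{(p)}),\\
R_{\rm pre}&=\big(P(\hat\rho)-P(\rho)\big)\Id,\qquad R_{\rm mol}=R-R_\ell .
\end{align*}

\subsection{Verification of the uniform bounds}
Crude estimates suffice for \eqref{I1}. We have $|g_\xi|\lesssim\lambda^{3/2}$, $|\dot g_\xi|\lesssim\lambda^{9/2}$ and $\Lambda,\mu\le\lambda$, and at most one pulse is nonzero at any time. So \eqref{w1}, \eqref{slow} and \eqref{dt} give
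\[
\|\hat U\|_{C_tC^d_x}\lesssim\lambda^{d+2}\quad(d=0,\dots,3),\qquad\|\partial_t(\hat U-U)\|_{C_{t,x}}\lesssim\lambda^5 .
\]
By \eqref{w1} and \eqref{w3}, the terms of \eqref{newR} not involving $\cF$ are $O(\lambda^5)$ in $C_tC^1_x$. Applying \eqref{visc} with $1$ in place of $\lambda$ gives
\[
\|\cF(\hat\rho,\hat U)\|_{C_tC^1_x}\lesssim1+\|\hat U\|_{C_tC^1_x}^2+\|\hat U\|_{C_tC^3_x}\lesssim\lambda^6,
\]
and the same bound holds for $\cF(\rho,U)$. For large $\Lambda$, the left side of \eqref{I1} is therefore at most $\lambda^7=\Lambda^{1148/\eta}\le\Lambda^b$.

\subsection{Verification of the $L^1_{t,x}$ decay}
We show that each of the five errors is $O(\Lambda^{-1})$ in $L^1_{t,x}$, which is \eqref{I2}.

\subsubsection{Linear error}
By \eqref{w1}, \eqref{g} and \eqref{par},
\[
\Big\|\sum_\xi\dot g_\xi\Psi_\xi\Big\|_{L^1_{t,x}}\lesssim\sigma\,\lambda^{\alpha}\,\lambda^{-1}\mu^{-1/2}\le\sigma^{-1}.
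\]
For the viscous term, write
\[
\frac{\hat m}{\hat\rho}-\frac m\rho=\frac w{\hat\rho}+\frac1{\hat\rho}\Big(w^{(o)}-\frac{\zeta m}\rho\Big).
\]
The second summand is $O(\Lambda^{-19})$ in $C_tC^2_x$ by \eqref{hyp} and \eqref{slow}. By \eqref{visc} with $1$ in place of $\lambda$, it contributes $O(\Lambda^{-19})$. For the first summand, use \eqref{visc} and then \eqref{fast} with $s_*(1,1)=2\alpha-1$:
\[
\|\cV(w/\hat\rho)\|_{L^1_{t,x}}\lesssim\lambda^{2\alpha-2}\|W\|_{L^1_tW^{1,1}_x}+\lambda^{2\alpha-3}\|W\|_{L^1_tW^{2,1}_x}\lesssim\sigma^{-1}.
\]

\subsubsection{Oscillation error}
The pulses have disjoint supports, so Lemma \ref{wave} gives $Q(W^{(p)})=\sum_\xi g_\xi^2a_\xi^+a_\xi^-\phi^2E_\xi$. In each term $\phi$ is evaluated at the coordinate $x_k$ chosen for $\xi$. Hence
\[
R_{\rm osc}=\sum_\xi g_\xi^2\Big[\big(c_\xi+\rho^{-1}a^+_\xi a^-_\xi\big)\phi^2E_\xi+\big(B_\xi-c_\xi(\phi^2-1)E_\xi\big)\Big].
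\]
Recall that $\int g_\xi^2=1$ and that $\phi^2$ has mean $1$. By \eqref{a} and \eqref{w3},
\[
\|R_{\rm osc}\|_{L^1_{t,x}}\lesssim\sigma\big(\Lambda^{-1}\sigma^{-1}+\kappa^{-1}\big)\lesssim\Lambda^{-1}.
\]

\subsubsection{Corrector error}
Since $\hat U-Y=U+W^{(p)}$,
\begin{align*}
R_{\rm cor}={}&(\hat\rho^{-1}-\rho^{-1})Q(\hat U)+\rho^{-1}\big[Q(\hat U)-Q(\hat U-Y)\big]\\
&+\rho^{-1}\big[Q(U+W^{(p)})-Q(U)-Q(W^{(p)})\big].
\end{align*}
As $Q$ is quadratic,
\[
|R_{\rm cor}|\lesssim|\zeta||\hat U|^2+|Y|\big(|\hat U|+|Y|\big)+|U||W^{(p)}|.
\]
By \eqref{hyp}, \eqref{slow}, \eqref{L2} and $\|\hat U\|_{L^2_{t,x}}\lesssim\Lambda$, we obtain
\[
\|R_{\rm cor}\|_{L^1_{t,x}}\lesssim\Lambda^{-18}+\Lambda^{-19}+\Lambda\sigma^{-1}\lesssim\Lambda^{-1}.
\]

\subsubsection{Pressure and mollification errors}
The values of $\rho$ and $\hat\rho$ lie in a fixed compact subset of $(0,\infty)$, so $|R_{\rm pre}|\lesssim|\zeta|\lesssim\Lambda^{-20}$. By \eqref{hyp} and \eqref{moll}, $|R_{\rm mol}|\lesssim\Lambda^{-3}$.

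\section{Proof of main results}\label{s5}

\subsection{Proof of Theorem \ref{iter}}
Estimates \eqref{I1}--\eqref{I4} were proved above, so only the last assertion remains. Suppose $R=0$ on $[0,t_*]$, and let $t^\flat$ be the last endpoint of a cell with $t^\flat\le t_*$. For each cell contained in $[0,t^\flat]$, the functions $r_\xi,a^\pm_\xi,c_\xi$ vanish. Hence $W$, $S$ and $\zeta$ vanish on $[0,t^\flat]$, and by \eqref{newR} so does $\hat R$. Finally $t_*-t^\flat\le T/\sigma\le\Lambda^{-1}$ for large $\Lambda$. \qed

\subsection{Proof of Theorem \ref{main}}
We may assume that $\widetilde\cN$ is smooth. If it is not, extend it by $\overline\cN$ to $t<0$ and mollify in $(t,x)$ with a kernel supported in $\{t>0\}$. This preserves the divergence condition, the mean, and the hypothesis of (v). It changes $\widetilde\cN$ arbitrarily little in $L^1_tL^2_x$.

Let $\rho_0=\widetilde\rho$ and $U_0=(\widetilde m,\widetilde\cN)$. Since $\partial_tU_0$ has mean zero, we can set $(v^0,v^1,v^2,v^3)=\Delta^{-1}\partial_tU_0$. The fields $v^1,v^2,v^3$ are divergence-free. Define
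\[
R_0=\Big(\mathcal Dv^0,\ \big(\nabla v^n-(\nabla v^n)^{\rm T}\big)_{n=1,2,3}\Big)+\cF(\rho_0,U_0)-\fint\cF(\rho_0,U_0)\dd x .
\]
The first term has divergence $\partial_tU_0$, so $(\rho_0,U_0,R_0)$ is a relaxed solution.

Take a large integer $\Lambda_0\ge\|U_0\|_{C_tC^3_x}+\|R_0\|_{C_tC^1_x}$ and put $\Lambda_{q+1}=\Lambda_q^b$. Then $\sum_q\Lambda_q^{-1}\le2/\Lambda_0$. Define $(\rho_{q+1},U_{q+1},R_{q+1})$ by applying Theorem \ref{iter} to $(\rho_q,U_q,R_q)$ with $\Lambda=\Lambda_q$. The second condition in \eqref{hyp} persists by \eqref{I1}. The first persists by \eqref{I4}, once $\Lambda_0$ is large.

By \eqref{I4}, $\rho_q$ converges in $C_tC^3_x$ to some $\rho\ge\frac12\min\widetilde\rho$. Likewise $U_q$ converges to some $U=(m,\cN)$ in $C_tH^{-3/2}_x$, and in $L^\gamma_tW^{s,p}_x$ for all $(s,p,\gamma)\in\mathcal A_\eta$. For $q\ge1$, \eqref{I1}--\eqref{I3} give
\[
\|U_{q+1}-U_q\|_{L^2_{t,x}}\lesssim\Lambda_{q-1}^{-1/2},\qquad\|U_{q+1}-U_q\|_{H^1_{t,x}}\lesssim\Lambda_{q+1}=\Lambda_{q-1}^{b^2}.
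\]
By interpolation,
\[
\|U_{q+1}-U_q\|_{H^{\beta'}_{t,x}}\lesssim\Lambda_{q-1}^{\frac12((2b^2+1)\beta'-1)}.
\]
Since $b\le1149/\eta$, we have $(2b^2+1)\beta'<\frac12$, and these bounds are summable. Thus $U_q\to U$ in $H^{\beta'}_{t,x}$, which proves (ii).

In particular $U_q\to U$ in $L^2_{t,x}$, so $\rho_q^{-1}Q(U_q)\to\rho^{-1}Q(U)$ in $L^1_{t,x}$. Also $R_q\to0$ in $L^1_{t,x}$ by \eqref{I2}, and $(\rho_q,U_q)(0)=(\rho_0,U_0)(0)$ for all $q$. Testing \eqref{relax} as in Definition \ref{def} and letting $q\to\infty$ proves (i).

By the continuity equation, $\int\rho_q\dd x$ and $\int\widetilde\rho\dd x$ are constant in time. They agree at $t=0$, which gives (iii).

Since $s_*(2,1)=\alpha\ge\eta$, the triple $(0,2,1)$ lies in $\mathcal A_\eta$. By \eqref{I4}, the left side of (iv) is $\lesssim\Lambda_0^{-1}$. So (iv) holds for large $\Lambda_0$.

Under the hypothesis of (v), $(\rho_0,U_0)$ is constant on $[0,\widetilde T]\times\T^3$, so $R_0=0$ there. By the last assertion of Theorem \ref{iter}, $(\rho,U)=(\rho_0,U_0)$ for $t\le\widetilde T-2/\Lambda_0$. This gives (v) when $\Lambda_0\ge2/\varepsilon_*$. \qed

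\subsection{Proof of Theorem \ref{cor}}
Let $(\rho_{\rm in},m_{\rm in},\cN_{\rm in})$ be the datum and $\overline m=\fint m_{\rm in}\dd x$. Choose a smooth function $\chi(t)$ with $\chi(0)=1$ and with $\int_0^T|\chi|\dd t$ so small that
\[
\widetilde\rho=\rho_{\rm in}-\Big(\int_0^t\chi\Big)\dv m_{\rm in}>0 .
\]
For $j=1,2,\dots$ set
\[
\widetilde m_j=\overline m+\chi(t)(m_{\rm in}-\overline m)+j\,t\sin(x_3)e_1,\qquad\widetilde\cN=\cN_{\rm in}.
\]
Each triple $(\widetilde\rho,\widetilde m_j,\widetilde\cN)$ satisfies the hypotheses of Theorem \ref{main} and equals the datum at $t=0$. Apply that theorem with $\varepsilon_*=\frac13\|t\sin x_3\|_{L^1_tL^2_x}$. The resulting solutions all have the given datum, and by (iv) their momenta are pairwise distinct. \qed

\end{document}
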